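\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Sh}[1]{\mathcal{#1}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Eis}{Eis}

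\title[A direct construction of $p$-adic Asai $L$-functions]{A direct construction of $p$-adic Asai $L$-functions for finite slope families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the two-variable $p$-adic Asai $L$-function which Kazi and Loeffler attach to a finite-slope family of quadratic Hilbert modular forms. It uses only vector bundles of finite rank, and needs no $p$-adic iteration of the Gauss--Manin connection. These tools are replaced by an elementary bound for a classical modular form on the supersingular annuli in terms of its $q$-expansion. The same estimates bound the growth in the cyclotomic variable, and also interpolate twisted triple product periods.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a real quadratic field in which $p=\pp_1\pp_2$ splits. In this paper we give a new proof of the main theorem of Kazi and Loeffler \cite[Theorem 7.6]{KL}, which interpolates critical Asai $L$-values along a family of Hilbert eigenforms of finite slope at $\pp_1$.

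\subsubsection*{Asai case}
These $L$-values are computed by pushing a nearly holomorphic Eisenstein series forward from the modular curve to the coherent $H^1$ of the Hilbert modular surface, and applying a Hecke eigenfunctional. Grossi, Loeffler and Zerbes \cite{GLZ} interpolated this procedure in ordinary families. In positive slope the eigenfunctional is defined only on overconvergent cohomology, which does not receive Katz's Eisenstein family. The solution in \cite{KL} is to enlarge the cohomology. One constructs Banach sheaves of infinite rank from vector bundles with marked sections, develops the spectral theory of $U_{\pp_1}$ on their cohomology, and lifts the Eisenstein family to them by the theorem of Andreatta and Iovita \cite{AI} on $p$-adic powers of the Gauss--Manin connection, or its strengthening in \cite{GPR}.

We show that all three steps can be omitted. Let $\underline{\Pi}$ be a family of weight $(k_1+2\kappa,k_2)$ and slope $\le h<k_1-1$, over a small disc $\Sh U$ around $0$ in the weight space $\Sh W$. We construct an analytic function on $\Sh U\times\Sh W$ whose value at $(a,s)$, for all integers $a\ge0$ in $\Sh U$ and all critical $s$, is the imprimitive Asai $L$-value of $\Pi[a]$ at $s$, with the same correction factors as in \cite{KL}. The precise statement is Theorem \ref{thm:main}. The function comes from a distribution of order at most $2h$ on $\Z_p^\times$.

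The idea is to write a nearly holomorphic form of level $p^m$ as a polynomial in $P_m=E_2^*(q^{p^m})$, where $E_2^*$ is the non-holomorphic Eisenstein series of weight $2$. The coefficients are holomorphic forms. By counting zeros, we bound them in terms of their $q$-expansions on a neighbourhood of the ordinary locus of width proportional to $p^{-m}$ (Lemma \ref{lem:BW}). Newton interpolation carries this bound over to families (Lemma \ref{lem:newton}). On the other hand, $P_m$ is bounded when measured on the quotient by the canonical subgroup of order $p^m$, so applying the eigenfunctional costs essentially only $p^{mh}$ (Proposition \ref{prop:push}). A visible congruence between Fourier coefficients then gives the distribution.

The family $\underline\Pi$ is a hypothesis of the theorem, and \S\ref{ss:family} lists what this means. Otherwise we use standard facts about canonical subgroups, coherent duality, Eisenstein series and Whittaker models, and the complex period formula of \cite{GLZ}, on which \cite{KL} also relies.

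\subsubsection*{Triple-product case}
In \S\ref{s:triple} we explain how the same estimates interpolate the pairings underlying the twisted triple product $L$-function of \cite{KL}.

\subsubsection*{Remark}
Several ingredients have earlier sources. The finite-rank sheaves and their holomorphic projection are those of Urban \cite{Urb} (see also \cite{HX}), and occur in \cite{KL} as steps of a filtration. Varying the weight by powers of an Eisenstein series is Coleman's method \cite{Col}. Playing the level of an Eisenstein distribution against the divisibility of its coefficients, to obtain a distribution in the sense of \cite{AV}, is the method of Panchishkin \cite{Pan02,Pan03}. Advocaat, Kiming and Wiese \cite{AKW} deduce the overconvergence rate of an Eisenstein family from that of its classical members, in the same spirit as Lemma \ref{lem:newton}. Lemma \ref{lem:BW} is a non-archimedean Bernstein--Walsh inequality. Finally, Graham and Rockwood \cite{GR} prove a growth estimate for $\mathrm{GSp}_4\times\GL_2$, after constructing their distribution by means of \cite{GPR}.

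\section{General conventions}

We identify $\bar\Q_p$ with $\C$, and number the embeddings $\sigma_i$ of $F$ to match the $\pp_i$. Let $K/\Q_p$ be a sufficiently large finite extension, with ring of integers $R$ and $|p|=p^{-1}$. Fix integers $k_1>k_2\ge1$ and $w$, all of the same parity, and an ideal $\mathfrak N$ prime to $p$, with $\mathfrak N\cap\Z=N\Z$. As in \cite{KL}, we take the tame level to be sufficiently small. Otherwise one passes to an auxiliary cover and composes with the trace, which only changes constants.

Let $e=(p-1)p^r$, where $r\ge3$ and $p^r>k_1$. We take $\Sh U$ to be the disc of characters $u\mapsto(u^e)^z$ with $|z|\le1$. As $r$ grows, these discs form a basis of neighbourhoods of $0$ in $\Sh W$. Put
\[
A=\Sh O(\Sh U)=K\langle z\rangle,\qquad \kappa=ez,\qquad k=k_1+2\kappa,\qquad t=k-k_2 .
\]
We give $A$ and its fraction field the Gauss norm. Having chosen $r$, we fix a sufficiently small rational $v_0>0$ and put $v_m=v_0/p^m$. The letter $C$ denotes a constant $\ge1$, which may change from line to line, and \emph{depends only on the data fixed here and on the family}.

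\section{$\pp_1$-overconvergent cohomology}

\subsection{Shimura varieties and models}\label{ss:models}

Let $X/R$ be a smooth toroidal compactification of the Hilbert modular surface of level $K_1(\mathfrak N)$, with boundary $D$. Let $\omega_i\subset\Sh H_i$ be the $\sigma_i$-parts of the Hodge and de Rham bundles of the universal semiabelian surface $\Sh A$. These live on the moduli space covering $X$. The bundles
\[
\uom^{(n_1,n_2;w)}=\bigotimes_{i=1,2}\omega_i^{n_i}\otimes(\wedge^2\Sh H_i)^{(w-n_i)/2},\qquad \Sh K=\uom^{(2,0;0)},\qquad \Sh P=\Sh H_1\otimes\omega_1^{-1}
\]
descend to $X$. We have $\Sh O\subset\Sh P$ with quotient $\Sh K^{-1}$, and Kodaira--Spencer gives $\Omega^1_X(\log D)=\Sh K\oplus\uom^{(0,2;0)}$.

Let $M=X_1(N)$, with cuspidal divisor $D_M$, and let $\iota\colon M\to X$ be the finite map $\Sh E\mapsto\Sh E\otimes\Sh O_F$. It pulls $\omega_i\subset\Sh H_i$ back to the corresponding bundles $\omega\subset\Sh H$ on $M$, and the partial Hasse invariant $\Ha_1$ back to the Hasse invariant. We trivialise $\wedge^2\Sh H$ by the polarisation.

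Write $\Hdg_1$ for the truncated valuation of a local lift $\widetilde{\Ha}_1$. Let $\Sh X_v$ and $\Sh M_v$ be the rigid-analytic loci $\Hdg_1\le v$. After adjoining an element $p^v$ to $K$, they have formal models $\mathfrak X_v$ and $\mathfrak M_v$, obtained locally by adjoining a variable $T$ with $T\,\widetilde{\Ha}_1=p^v$. These are flat local complete intersections. Their special fibres are reduced, because the Hasse invariants have simple zeros. So a section of a vector bundle is integral exactly when its supremum norm is at most $1$. By adjunction, the dualising sheaves $\omega_{\mathfrak X_v}$ and $\omega_{\mathfrak M_v}$ are $\widetilde{\Ha}_1^{-1}$ times the pullbacks of $\Omega^2_X$ and $\Omega^1_M$.

\subsection{The partial Frobenius}\label{ss:frob}

We recall the following from the theory of canonical subgroups (\cite{Ka73}, \cite{GK}, \cite[Appendice A]{AIP}). For small $v$, there is a canonical subgroup $H_1\subset\Sh A[\pp_1]$ over $\mathfrak X_{v/p}$. The surface $\Sh A'=(\Sh A/H_1)\otimes\pp_1$ defines a map
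\[
\varphi\colon\mathfrak X_{v/p}\to\mathfrak X_v,
\]
and comes with an isogeny $\pi\colon\Sh A'\to\Sh A$ of degree $p$. Modulo $p^{1-v}$, these are the partial Frobenius (up to an automorphism of $X$) and the partial Verschiebung. In particular $\varphi$ multiplies $\Hdg_1$ by $p$, and $\pi^*$ multiplies norms on $\omega_1$ by $p^{-\Hdg_1}$. At the boundary one must refine the cone decomposition on the source. As usual this is harmless, since the higher direct images of our bundles under such toroidal maps vanish.

Let $\rho$ denote $\pi^*$ on $\omega_1$, $\omega_2$, $\Sh H_1$ and $\wedge^2\Sh H_2$, and $p^{-1}\pi^*$ on $\wedge^2\Sh H_1$. It is an isometry on $\omega_2$ and on both determinants. On generic fibres it induces isomorphisms $\rho\colon\Sh F\to\varphi^*\Sh F$ for $\Sh F=\uom^{(n_1,n_2;w)}$ and $\Sh F=\Sh P$.

\subsection{Interpolation sheaves}\label{ss:sheaves}

Let $\widetilde H$ be a local lift of $\Ha_1^2$ to a section of $\Sh K^{p-1}$. Call a local section $\varepsilon$ of $\Sh K^e$ over $\Sh X_v$ \emph{distinguished} if $|\varepsilon/\widetilde H^{p^r}-1|\le p^{-2}$. For small $v$, this condition depends only on $\widetilde H$ modulo $p^{1-v}$. Let $\Sh K^\kappa$ be the line bundle on $\mathfrak X_v\times\operatorname{Spf}R\langle z\rangle$ with local generators $\varepsilon^z$, for $\varepsilon$ distinguished, and transition functions $(\varepsilon/\varepsilon')^z$. At an integer $\kappa=a$, its generic fibre is $\Sh K^a$.

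Verschiebung sends $\Ha_1$ to $\Ha_1^p$, so $\rho$ preserves distinguished sections. It therefore induces an isometry $\Sh K^\kappa\to\varphi^*\Sh K^\kappa$. Over $\Sh U$, the bundle $\Sh K^\kappa$ is the usual sheaf of weight $(2\kappa,0;0)$ defined by the Hodge--Tate map, since the $2e$-th power of the Hodge--Tate image of a generator of $H_1^D$ is distinguished.

Tensoring with $\Sh K^\kappa$ defines the sheaves of weight $k$. For $J\ge0$ we put
\[
\Sh V_J=\uom^{(k-2,-k_2;w)}\otimes\Sym^J\Sh P,\qquad
\Sh N_J=\Sh V_J\otimes\Omega^2_X(\log D)=\uom^{(k,2-k_2;w)}\otimes\Sym^J\Sh P .
\]
Thus $\Sh N_0\subset\Sh N_1\subset\cdots$, and $\Sh N_J$ has rank $J+1$. We omit the factor $\Sh U$ when writing cohomology groups. Applying $\rho$ to $\Sh V_J$, followed by the trace of $2$-forms along $\varphi$, gives a map $\varphi_*\Sh N_J\to\Sh N_J$, and hence
\[
U\colon H^1(\Sh X_{v/p},\Sh N_J)\to H^1(\Sh X_v,\Sh N_J).
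\]
For $J=0$ this is the optimally normalised operator $U_{\pp_1}$, up to a $p$-adic unit which depends on conventions and plays no role. The customary factor $p^{-1}$ is contained in the trace of forms.

\subsection{Holomorphic projection}

Let $\nabla_1$ be the $\Sh K$-component of the Gauss--Manin connection. It preserves $\omega_2$ and the determinants, and sends $\omega_1$ into $\omega_1\otimes\Sh P\otimes\Sh K$. Using the Leibniz rule and $\nabla_1(\varepsilon^z)=z\varepsilon^z\nabla_1(\varepsilon)/\varepsilon$, we obtain $\nabla_1\colon\Sh N_{J-1}\otimes\Sh K^{-1}\to\Sh N_J$. Put
\[
d_J=\prod_{i=1}^J(k-1-i)\in A .
\]
Each factor has norm at least $|2e|$, so $|d_J|^{-1}\le C^J$. Since $p^r>k_1$, we have $d_J\in A^\times$ for $J\le k_1-2$.

\begin{lemma}\label{lem:pr}
After inverting $d_J$, we have $\Sh N_J=\Sh N_0\oplus\nabla_1(\Sh N_{J-1}\otimes\Sh K^{-1})$. The projections $\pr$ onto $\Sh N_0$ are compatible as $J$ varies, and commute with $U$. The map $d_J\pr$ sends $\Sh N_J$ to $\Sh N_0$, with norm at most $C^J$ over every affine open of $\mathfrak X_{v_0}$.
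\end{lemma}

\begin{proof}
Let $x,y$ be a local basis of $\Sh H_1$ with $x\in\omega_1$. The Leibniz rule for $x^{k-1-i}y^{i-1}$ shows that $\nabla_1$ induces multiplication by $k-1-i$ from $(\Sh N_{i-1}/\Sh N_{i-2})\otimes\Sh K^{-1}$ to $\Sh N_i/\Sh N_{i-1}$, both being $\Sh N_0\otimes\Sh K^{-i}$. This gives the decomposition and its compatibility in $J$. The map $\varphi_*\Sh N_J\to\Sh N_J$ preserves both summands, because $\pi^*$ is horizontal, $d\varphi$ respects the two summands of $\Omega^1_X(\log D)$, and trace commutes with differentiation.

As $\nabla_1$ is a derivation, there is an integer $n$, independent of $J$, such that $p^n\nabla_1$ preserves integral sections. Given an integral section $f$ of $\Sh N_J$, choose an integral section $g$ of $\Sh N_{J-1}\otimes\Sh K^{-1}$ with the same leading term. Then $p^n\big((k-1-J)f-\nabla_1g\big)$ is an integral section of $\Sh N_{J-1}$. The bound follows by induction.
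\end{proof}

\subsection{The Coleman family}\label{ss:family}

The theorem of \cite{KL} concerns a Coleman family $\underline\Pi$ of slope $\le h<k_1-1$ over a sufficiently small disc, whose specialisations $\Pi[a]$ at integers $a\ge0$ are cuspidal, of weight $(k_1+2a,k_2)$, and unramified at $p$. It comes with a trivialisation of the $\underline\Pi^\vee$-eigenspace in $H^1(\Sh X_v,\Sh N_0)^{\le h}$. This setting involves only higher Coleman theory \cite{BP} for the line bundle $\Sh N_0$.

Fix a finite affine cover of $\mathfrak X_{v_0}$. Composing the trivialisation with the projection to the eigenspace gives an $A$-linear functional $\nu$ on $H^1(\Sh X_{v_0},\Sh N_0)$. We use only the following properties, which are part of this setting.
\begin{enumerate}
\item[(F1)] The functional $\nu$ is $A$-valued and bounded on \v Cech cocycles. It satisfies $\nu\circ U=\alpha\nu$, where $\alpha\in A^\times$ and $|\alpha^{-1}|\le p^h$.
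\item[(F2)] At each integer $a\ge0$ in $\Sh U$, it specialises to a $U$-eigenfunctional $\nu_a$ in weight $(k_1+2a,2-k_2;w)$. On classical classes of level $K_0(\pp_1)$, restricted to $\Sh X_{v_0}$ through the canonical subgroup, $\nu_a$ is the Serre duality pairing with a non-zero $\pp_1$-stabilised class of $\Pi[a]$.
\end{enumerate}
The formula $\nu=\alpha^{-m}\nu\circ U^m$ extends $\nu$ to $H^1(\Sh X_{v_m},\Sh N_0)$, compatibly with restriction, and similarly for $\nu_a$. In particular there is no loss in taking $v_0$ small.

\section{Estimates on the modular curve}

\subsection{Classical forms}

Put $E=E_{p-1}^{2p^r}$ if $p\ge5$, and $E=E_4^{e/2}$ if $p\le3$. This level one form has weight $2e$, and its $q$-expansion is $1$ modulo $p^2$. On $\Sh M_{v_0}$ it is distinguished, and $p^{-2ev_0}\le|E|\le1$.

``Level $p^m$'' will mean level $\Gamma_1(N)\cap\Gamma_0(p^m)$. The canonical subgroup $H_m$ of order $p^m$ embeds $\Sh M_{v_m}$ in the modular curve of this level. We write $\|f\|_m$ for the supremum norm on $\Sh M_{v_m}$, and $|f|_q$ for the supremum of the coefficients of the $q$-expansion. Let $c=[\mathrm{SL}_2(\Z):\Gamma_1(N)]$. We assume that $2e(c+1)v_0\le\frac12$.

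\begin{lemma}\label{lem:BW}
A holomorphic modular form $f$ of weight $n$ and level $p^m$ satisfies $\|f\|_m\le p^{cnv_0}|f|_q$.
\end{lemma}

\begin{proof}
Assume $f\ne0$. The rational function $g=f^{2e}/E^n$ on the curve of level $p^m$ has degree at most $d=2en\,cp^m$, and has no poles on $\Sh M_{v_m}$. By the $q$-expansion principle, its norm on the ordinary locus is $|f|_q^{2e}$.

The rest of $\Sh M_{v_m}$ is a union of annuli $p^{-v_m}\le|x|<1$. On each of them, the function
\[
v\longmapsto\log_p\sup_{|x|=p^{-v}}|g(x)|
\]
is continuous and piecewise linear, and tends to the logarithm of the ordinary norm as $v\to0$. Where it has slope $-j\ne0$, the term in $x^j$ dominates the Laurent series of $g$, so $g$ takes some value $|j|$ times. Hence $|j|\le d$. Therefore
\[
\|f\|_m^{2e}\le\|g\|_m\le p^{dv_m}|f|_q^{2e}=\big(p^{cnv_0}|f|_q\big)^{2e}.\qedhere
\]
\end{proof}

\subsection{Families}

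Let $\mathscr B_m^{t-2i}$ be the Banach $A$-module of forms of weight $t-2i$ on $\Sh M_{v_m}\times\Sh U$. Since $E^z$ generates $\iota^*\Sh K^\kappa$, its elements are the products $f=E^zg$, with $g$ a section of $\omega^{k_1-k_2-2i}$, and $\|f\|_m=\|g\|_m$. They are determined by their $q$-expansions.

Let $\Lambda=R[[pz]]\subset A$. It contains $u^z$ for every $u\in1+p^2\Z_p$, and $E^{\pm z}\in\Lambda[[q]]$. For use in \S\ref{s:triple}, the next lemma also allows two variables, with $z=z_1+z_2$ and $\Lambda=R[[pz_1,pz_2]]$.

\begin{lemma}\label{lem:newton}
Let $f\in\Lambda[[q]]$ and $i,m,n\ge0$. Suppose that $f$ specialises to a holomorphic form of weight $t-2i$ and level $p^m$ whenever the variables are integers $\ge n$. Then $f$ is the $q$-expansion of a family on $\Sh M_{v_m}$ over the closed unit disc (or bidisc), and $\|f\|_m\le C^{n+1}$.
\end{lemma}

\begin{proof}
Expand $g=f/E^z\in\Lambda[[q]]$ in a Newton series
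\[
g=\sum_{j\ge0}(z-n)(z-n-1)\cdots(z-n-j+1)\,g_j .
\]
Each $z^l$ is an integral combination of those polynomials in this series which have degree $\le l$. Hence $|g_j|_q\le p^{-j}$. Also $g_j$ is a rational linear combination of the values $g(n),\dots,g(n+j)$. So $E^{n+j}g_j$ is a holomorphic form of level $p^m$ and weight at most $k_1+2e(n+j)$. Lemma \ref{lem:BW} and the lower bound for $|E|$ give
\[
\|g_j\|_m\le p^{-j}\,p^{ck_1v_0+2e(c+1)v_0(n+j)}\le C\,p^{(n-j)/2}.
\]
So the series converges on $\Sh M_{v_m}\times\Sh U$, with the required bound. With two variables, expand in both. The same estimates hold with $j_1+j_2$ in place of $j$ and $2n$ in place of $n$.
\end{proof}

\subsection{Nearly holomorphic forms}\label{ss:nearly}

We recall some classical facts \cite{Ka76,Urb}. Put $Y=1/\log(q\bar q)$. Nearly holomorphic forms of weight $n$ and degree $\le J$ in $Y$ are the algebraic sections of $\omega^n\otimes\Sym^J\iota^*\Sh P$. Such a form is determined by its coefficient of $Y^0$, and its coefficient of $Y^J$ is a holomorphic form of weight $n-2J$. With $\theta=q\,d/dq$, the iterated Maass--Shimura derivative of a holomorphic form $f$ of weight $n-2j$ is
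\begin{equation}\label{eq:delta}
\delta^jf=\sum_{i\ge0}\binom ji(n-j-1)(n-j-2)\cdots(n-j-i)\,\theta^{j-i}f\cdot Y^i .
\end{equation}

The form
\[
P_m=E_2(q^{p^m})+12p^{-m}Y
\]
has weight $2$ and level $p^m$. Geometrically, pullback along the dual isogeny $\Sh E/H_m\to\Sh E$ takes $P_m(\Sh E,H_m)$ to $P_0(\Sh E/H_m)$. By removing leading terms, every nearly holomorphic form of level $p^m$ is uniquely a polynomial in $P_m$ whose coefficients are holomorphic forms of level $p^m$. Explicitly, $\sum G_iY^i=\sum f_iP_m^i$, where
\begin{equation}\label{eq:change}
f_i=\sum_{l\ge i}\binom li\Big(\frac{p^m}{12}\Big)^l\big(-E_2(q^{p^m})\big)^{l-i}G_l .
\end{equation}
In the same way, the sections of $\omega^t\otimes\Sym^J\iota^*\Sh P$ over $\Sh M_{v_m}\times\Sh U$ form the module $\bigoplus_{i\le J}\mathscr B_m^{t-2i}P_m^i$. They are determined by their expansions in $q$ and $Y$.

\section{Pushforward from the modular curve}

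We have $\omega^t\otimes\Sym^J\iota^*\Sh P=\iota^*\Sh V_J\otimes\Omega^1_M(\log D_M)$. So a section $G$ of this sheaf over $\Sh M_{v_m}\times\Sh U$ has a Gysin image $\iota_*G\in H^1(\Sh X_{v_m},\Sh N_J)$, whose construction is recalled in the next proof.

\begin{defn}
Put $\ell(G)=d_J^{-1}\nu(d_J\pr\iota_*G)\in d_J^{-1}A$. This is independent of $m$ and $J$.
\end{defn}

If $a\ge0$ is an integer in $\Sh U$ and $J\le k_1+2a-2$, then $d_J$ does not vanish at $\kappa=a$, and so
\begin{equation}\label{eq:spec}
\ell(G)(a)=\nu_a(\pr\iota_*G_a).
\end{equation}

\begin{lemma}\label{lem:gysin}
Let $\iota_m=\varphi^m\circ\iota\colon\Sh M_{v_m}\to\Sh X_{v_0}$, and let $G$ be a section of $\iota_m^*\Sh V_J\otimes\Omega^1_M(\log D_M)$ of norm at most $1$. After a finite extension of $K$, the class $\iota_{m*}G$ is represented on our fixed cover by a cocycle of norm at most $p^{v_0}$.
\end{lemma}

\begin{proof}
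The map $\iota_m$ extends to $\mathfrak M=\mathfrak M_{v_m}\to\mathfrak X=\mathfrak X_{v_0}$. There is no difficulty at the cusps, since each determines a single ray in the cone decomposition. On special fibres, $\iota_m$ lies over a non-constant map from the proper curve $M$ to $X$, and sends $T$ to a unit multiple of $T^{p^m}$. Hence it is finite.

Duality for finite morphisms \cite[III.6--8]{Har} gives $\iota_{m*}\omega_{\mathfrak M}=\Sh Ext^1(\iota_{m*}\Sh O_{\mathfrak M},\omega_{\mathfrak X})$, while the corresponding $\Sh Hom$ sheaf is zero. For a vector bundle $\Sh G$ on $\mathfrak X$ we obtain
\[
H^0(\mathfrak M,\iota_m^*\Sh G\otimes\omega_{\mathfrak M})=\operatorname{Ext}^1(\iota_{m*}\Sh O_{\mathfrak M},\Sh G\otimes\omega_{\mathfrak X})\longrightarrow H^1(\mathfrak X,\Sh G\otimes\omega_{\mathfrak X}),
\]
and likewise over $R\langle z\rangle$. On generic fibres this is the Gysin map.

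Take $\Sh G=\Sh V_J(D)$. Since $\iota_m^*D\ge D_M$, the section $G$ belongs to the left-hand side. So its image is represented by a cocycle with values in $\Sh V_J(D)\otimes\omega_{\mathfrak X}$, which is contained in $p^{-v_0}\Sh N_J$ by \S\ref{ss:models}.
\end{proof}

\begin{prop}\label{prop:push}
For all $m,i\ge0$ and $f\in\mathscr B_m^{t-2i}$, we have
\[
\ell(fP_m^i)\in A\qquad\text{and}\qquad|\ell(fP_m^i)|\le C^{i+1}p^{mh}\|f\|_m .
\]
\end{prop}

\begin{proof}
Transitivity of traces gives $U^m\iota_*=\iota_{m*}\rho^m$. By (F1) and Lemma \ref{lem:pr},
\begin{equation}\label{eq:move}
\ell(fP_m^i)=\alpha^{-m}d_i^{-1}\,\nu\big(d_i\pr\,\iota_{m*}\rho^m(fP_m^i)\big).
\end{equation}

The isogeny $(\Sh E/H_m)\otimes\Sh O_F\to\Sh E\otimes\Sh O_F$ factors through $\iota_m(\Sh E)$, and the first factor has kernel killed by $\pp_2^m$. Hence $\iota_m^*\Sh H_1$, with its integral structure, is the de Rham bundle of $\Sh E/H_m$. Let $x$ be a local generator of $\omega$ on the formal model. The section $P_m/x^2$ of $\iota^*\Sh P$ then satisfies
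\[
\rho^m(P_m/x^2)=P_0(\Sh E/H_m)/\rho^m(x)^2 .
\]
Here $P_0$ is bounded, being a fixed section on the proper curve $M$, and $|\rho^m(x)|\ge p^{-(v_1+\dots+v_m)}\ge p^{-v_0}$. Moreover $\rho$ has norm at most $1$ on $\Sh V_0$, because $k_1\ge2$. So $\rho^m(fP_m^i)$ has norm at most $C^i\|f\|_m$. The inequality now follows from \eqref{eq:move}, Lemmas \ref{lem:gysin} and \ref{lem:pr}, and (F1). The finite extension of scalars does not change operator norms.

It remains to exclude poles. For $n\ge m$, the form $Q=P_m-p^{n-m}P_n$ is holomorphic of weight $2$ and level $p^n$, with integral $q$-expansion. Thus $\|Q\|_n\le C$ by Lemma \ref{lem:BW}. Write
\[
\ell(fP_m^i)=\sum_{l=0}^i\binom il p^{(n-m)l}\,\ell(fQ^{i-l}P_n^l).
\]
The terms with $l\le k_1-2$ lie in $A$, since $d_l\in A^\times$. By the inequality just proved, the others are $O(p^{n(h-k_1+1)})$, which tends to $0$ as $n\to\infty$. As $A$ is complete, $\ell(fP_m^i)\in A$.
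\end{proof}

Give $\Lambda[[q]][1/p]$ the norm with unit ball $\Lambda[[q]]$.

\begin{cor}\label{cor:key}
Let $G=\sum_{i\le J}G_iY^i$, with $G_i\in\Lambda[[q]][1/p]$. Suppose that $G$ specialises to a nearly holomorphic form of weight $t$ and level $p^m$ at every integer $z\ge J$. Then $G\in\bigoplus_{i\le J}\mathscr B_m^{t-2i}P_m^i$, we have $\ell(G)\in A$, and
\[
|\ell(G)|\le C^{J+1}p^{mh}\max_i\,p^{-mi}|G_i| .
\]
\end{cor}

\begin{proof}
The series $f_i$ of \eqref{eq:change} have norm at most $C^J\max_lp^{-ml}|G_l|$, and specialise to holomorphic forms at integers $z\ge J$. Apply Lemma \ref{lem:newton} to them, and then Proposition \ref{prop:push}.
\end{proof}

\section{The Eisenstein distribution}

We use the same Schwartz function $\Phi=\prod_l\Phi_l$ as \cite{KL}. For primes $l\nmid Np$, $\Phi_l$ is the characteristic function of $\Z_l^2$. For $l^n\parallel N$ with $n\ge1$, it is $(l^2-1)l^{2n-2}$ times that of $l^n\Z_l\times(1+l^n\Z_l)$. Finally $\Phi_p(x,y)=\mathbf 1_{\Z_p^\times}(x)\widehat{\mathbf 1}_{\Z_p^\times}(y)$.

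For even $n\ge2$ and $0\le j\le n-1$, let $\Eis_{n,j}$ be the Eisenstein series of weight $n$, at $s=\frac n2-j$, attached to $\Phi$ and to the restriction to $\Q$ of the central character of the family. We need its Fourier expansion (\cite{Ka76}, \cite[\S7]{LPSZ}). There is a bounded $K$-valued function $\gamma(x,y)$, supported on the pairs in $(N^{-1}\Z)^2$ for which $xy$ is a positive integer prime to $p$, with the following properties.
\begin{enumerate}
\item[(E1)] The form $\Eis_{n,j}$ is nearly holomorphic of level $p^2$, and holomorphic if $j=0$ or $j=n-1$. Its coefficient of $Y^0$ is $\sum\gamma(x,y)x^jy^{n-1-j}q^{xy}$.
\item[(E2)] For $m\ge1$ and any character $\chi$ modulo $p^m$, the series $\sum\gamma(x,y)\chi(x/y)y^{n-1}q^{xy}$ is a holomorphic form of weight $n$ and level $p^{2m}$.
\end{enumerate}

\begin{defn}
For a locally polynomial function $\phi\colon\Z_p^\times\to K$, put
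\[
\mathbf E(\phi)=\sum_{x,y}\gamma(x,y)\,q^{xy}\sum_{i\ge0}\frac{Y^i}{i!}\,(\partial_x\partial_y)^i\big(\phi(x/y)\,y^{t-1}\big).
\]
\end{defn}

This is a polynomial in $Y$ over $\Lambda[[q]][1/p]$, of degree at most that of $\phi$. Suppose that $\phi(u)=\chi(u)u^j$, and specialise $t$ to an even integer $n>2j$. Comparison with \eqref{eq:delta} shows that
\begin{equation}\label{eq:classical}
\mathbf E(\phi)|_{t=n}=\delta^j\Big(\sum\gamma(x,y)\chi(x/y)\,y^{n-2j-1}q^{xy}\Big).
\end{equation}
If $\chi=1$ and $\frac n2\le j\le n-1$, the same holds with $x,j$ exchanged for $y,n-1-j$. So in both cases $\mathbf E(u^j)|_{t=n}$ is nearly holomorphic, and (E1) gives
\begin{equation}\label{eq:eis}
\mathbf E(u^j)|_{t=n}=\Eis_{n,j}\qquad(0\le j\le n-1).
\end{equation}

For $b\in\Z_p^\times$, $m\ge1$ and $j\ge0$, let $\phi_{b,m,j}(u)=(u-b)^j\,\mathbf 1_{b+p^m\Z_p}(u)$. These functions span the locally polynomial ones.

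\begin{prop}\label{prop:mu}
The formula $\mu(\phi)=\ell(\mathbf E(\phi))$ defines an $A$-valued functional on locally polynomial functions, and
\[
|\mu(\phi_{b,m,j})|\le C^{j+1}p^{m(2h-j)} .
\]
It extends uniquely to an $A$-valued locally analytic distribution on $\Z_p^\times$.
\end{prop}

\begin{proof}
The function $\phi_{b,m,j}$ is a linear combination of functions $\chi(u)u^l$, with $l\le j$ and $\chi$ a character modulo $p^m$. By \eqref{eq:classical} and (E2), $G=\mathbf E(\phi_{b,m,j})$ is therefore nearly holomorphic of level $p^{2m}$ at every integer $z\ge j$.

Only pairs with $x\equiv by\bmod p^m$ contribute to $G$. For these,
\[
\frac1{i!}(\partial_x\partial_y)^i\big((x-by)^jy^{t-1-j}\big)=\binom ji\,\partial_y^i\big((x-by)^{j-i}y^{t-1-j}\big)\in p^{m(j-2i)}\Lambda .
\]
Thus $p^{-2mi}|G_i|\le Cp^{-mj}$ for all $i$. Corollary \ref{cor:key}, at level $p^{2m}$, gives the first assertion.

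Now let $\phi$ be analytic on all discs of radius $p^{-n}$, with norm $\|\phi\|$. Its Taylor coefficients at $b$ satisfy $|a_{b,j}|\le p^{nj}\|\phi\|$. Choose $m$ with $p^{m-n}>C$. Then
\[
\sum_{b\in(\Z/p^m)^\times}\ \sum_{j\ge0}a_{b,j}\,\mu(\phi_{b,m,j})
\]
converges and is bounded in terms of $\|\phi\|$. It equals $\mu(\phi)$ when $\phi$ is polynomial on each disc. Such functions are dense, so the extension is unique and independent of the choices.
\end{proof}

\section{The $p$-adic Asai $L$-function}

\subsection{Whittaker models and periods}

Fix an integer $a\ge0$ in $\Sh U$, and put $n=k_1+2a-k_2$. An integer $s$ is \emph{critical} if $1-\frac n2\le s\le\frac n2$. We follow the normalisations of \cite[\S7]{KL}.

Choose an algebraic basis $\eta_a$ of the $\Pi[a]$-eigenspace in the cuspidal $H^1$ of weight $(2-k_1-2a,k_2)$ and level $\mathfrak N$. The period $\Omega_\infty(\Pi[a])$ is defined by requiring that $\Omega_\infty(\Pi[a])\eta_a$ be the class of the Whittaker-normalised newform which is antiholomorphic at $\sigma_1$ and holomorphic at $\sigma_2$. Varying the local vector at $p$ attaches a class $\eta_a(W)$ to each $W$ in the Whittaker model of $\Pi[a]_p$, with $\eta_a(W^{\mathrm{new}})=\eta_a$.

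Let $\alpha_i^\circ,\beta_i^\circ$ be the unitary Satake parameters at $\pp_i$, with $\alpha_1^\circ$ belonging to the stabilisation given by the family. Let $\xi$ be the unramified character with $\xi(p)=\alpha_1^\circ$. Let $W_\xi$ be the Iwahori-fixed vector at $\pp_1$ with $W_\xi\sm y001=|y|^{1/2}\xi(y)\mathbf 1_{\Z_p}(y)$. For $m=1,2$, put
\[
W^{(m)}=p\,(p^{1/2}\alpha_1^\circ)^{-m}\sm0{-1}{p^m}0W_\xi\otimes W^{\mathrm{new}}_{\pp_2}.
\]
Then $W^{(1)}$ is the stabilisation $(1-\beta_1/U^t_{\pp_1})W^{\mathrm{new}}$ used in \cite{KL}, and $W^{(2)}$ is a vector of level $K_0(\pp_1^2)$ with trace $W^{(1)}$. The period $\Omega_p(\Pi[a])$ is defined by writing the class in (F2) as $\Omega_p(\Pi[a])\,\eta_a(W^{(1)})$.

The local zeta integrals are
\[
Z(W,\Phi_l;s)=\int_{\sm1*01\backslash\GL_2(\Q_l)}W(g)\,\Phi_l((0,1)g)\,|\det g|^s\,dg .
\]
The imprimitive function $L^{\mathrm{imp}}_{\As}$ is the Asai $L$-function with its factors at $l\mid N$ replaced by $Z(W_l^{\mathrm{new}},\Phi_l;s)$. With $D_F$ the discriminant of $F$ and $\mathrm i=\sqrt{-1}$, put
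\begin{gather*}
\Sh E_p(\As(\Pi[a]),s)=\Big(1-\frac{p^{s-1}}{\alpha_1^\circ\alpha_2^\circ}\Big)\Big(1-\frac{p^{s-1}}{\alpha_1^\circ\beta_2^\circ}\Big)\Big(1-\frac{\beta_1^\circ\alpha_2^\circ}{p^s}\Big)\Big(1-\frac{\beta_1^\circ\beta_2^\circ}{p^s}\Big),\\
\Sh E_\infty(a,s)=\frac{\Gamma(s+a-1+\frac{k_1+k_2}2)\,\Gamma(s+a+\frac{k_1-k_2}2)}{2^{k_1+2a-2}\;\mathrm i^{1-k_2}\,(-2\pi\mathrm i)^{2s+2a+k_1-1}},\\
\Delta(a,s)=(-1)^s\,(\sqrt{D_F})^{1-(k_1+k_2)/2-a-s}.
\end{gather*}
Since $\sqrt{D_F}\in\Z_p^\times$, the factor $\Delta$ extends analytically to $\Sh U\times\Sh W$.

We quote the period formula of \cite{GLZ}, in the normalisation of \cite[\S7]{KL}. For $s$ critical and $W$ of level $K_0(\pp_1^2)$, the Serre duality pairing at that level satisfies
\begin{equation}\label{eq:period}
\Delta(a,s)\,\big\langle\eta_a(W),\pr\iota_*\Eis_{n,\frac n2-s}\big\rangle
=c_1\,\Sh E_\infty(a,s)\,\frac{L^{\mathrm{imp}}_{\As}(\Pi[a],s)}{\Omega_\infty(\Pi[a])}\cdot\frac{Z(W,\Phi_p;s)}{L_{\As}(\Pi[a]_p,s)} .
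\end{equation}
Here $c_1\ne0$ is a volume constant, independent of $a$, $s$ and $W$. This is Asai's unfolded integral with its archimedean factor evaluated. It is an identity over $\C$ for a single eigenform, and involves no condition on the slope.

Since the Eisenstein series has level $p^2$, we spell out the standard computation at that level.

\begin{lemma}\label{lem:local}
On classical classes of level $K_0(\pp_1^2)$, the functional $\nu_a$ is the pairing with $\Omega_p(\Pi[a])\,\eta_a(W^{(2)})$. Moreover
\[
Z(W^{(2)},\Phi_p;s)=c_2\,\Sh E_p(\As(\Pi[a]),s)\,L_{\As}(\Pi[a]_p,s),
\]
where $c_2\neq0$ depends only on $p$ and the Haar measure.
\end{lemma}

\begin{proof}
The map $\varphi$ extends to a degeneracy map from level $\pp_1^2$ to level $\pp_1$, under which the preimage of $\Sh X_v$ is $\Sh X_{v/p}$. So $U$ takes classical classes of level $\pp_1^2$ to classical classes of level $\pp_1$. As $\nu_a=\alpha(a)^{-1}\nu_a\circ U$, it is the pairing with a multiple of the pullback of $\eta_a(W^{(1)})$ along this map, that is, with a multiple of $\eta_a(W^{(2)})$. Testing on classes of level $\pp_1$ shows that the multiple is $\Omega_p(\Pi[a])$.

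Put $\mathsf w=\sm01{-1}0$. Modulo the unipotent subgroup and central units, the integrand is supported on the matrices $g=\sm y001\mathsf w\sm1x01$ with $x\in p^{-1}\Z_p$. The measure there is proportional to $|y|^{-1}d^\times y\,dx$. At such a $g$, the $\pp_1$-factor of $W^{(2)}$ equals $p^{-1}|y|^{1/2}\xi(y)\mathbf 1_{p^{-2}\Z_p}(y)$. Integration in $x$ against $\widehat{\mathbf 1}_{\Z_p^\times}$ replaces $W^{\mathrm{new}}_{\pp_2}$ by the vector $W'$ with Kirillov function $\mathbf 1_{\Z_p^\times}$. Hence
\[
Z(W^{(2)},\Phi_p;s)=c_2\int_{|y|\le p^2}W'\big(\sm y001\mathsf w\big)\,\xi(y)\,|y|^{s-1/2}\,d^\times y .
\]
By the local functional equation \cite[Theorem 2.18]{JL}, the same integral over all of $\Q_p^\times$ is
\[
\frac{L(\Pi[a]_{\pp_2}\otimes\xi,s)}{L(\Pi[a]_{\pp_2}^\vee\otimes\xi^{-1},1-s)}=\Sh E_p(\As(\Pi[a]),s)\,L_{\As}(\Pi[a]_p,s).
\]
As a Laurent series in $p^{-s}$, this begins in degree $-2$. So the range $|y|>p^2$ contributes nothing.
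\end{proof}

\subsection{The interpolation formula}

Let $\sigma$ be the universal character of $\Sh W$. Over each affinoid of $\Sh U\times\Sh W$, the character $u\mapsto u^{t/2-\sigma}$ is locally analytic, so it can be integrated against $\mu$.

\begin{defn}
Define $\Sh L^{\mathrm{imp}}_{p,\As}(\underline\Pi)\in\Sh O(\Sh U\times\Sh W)$ by
\[
\Sh L^{\mathrm{imp}}_{p,\As}(\underline\Pi)(\kappa,\sigma)=\frac{\Delta(\kappa,\sigma)}{c_1c_2}\int_{\Z_p^\times}u^{\frac{k_1-k_2}2+\kappa-\sigma}\,d\mu(u).
\]
\end{defn}

\begin{theorem}\label{thm:main}
Let $\underline\Pi$ be a Coleman family as in \S\ref{ss:family}. For every integer $a\ge0$ in $\Sh U$, and every integer $s$ with $1-\frac{k_1+2a-k_2}2\le s\le\frac{k_1+2a-k_2}2$,
\[
\Sh L^{\mathrm{imp}}_{p,\As}(\underline\Pi)(a,s)=\Sh E_p(\As(\Pi[a]),s)\cdot\Sh E_\infty(a,s)\cdot L^{\mathrm{imp}}_{\As}(\Pi[a],s)\cdot\frac{\Omega_p(\Pi[a])}{\Omega_\infty(\Pi[a])}.
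\]
\end{theorem}

\begin{proof}
Put $n=k_1+2a-k_2$ and $j=\frac n2-s$. Then $0\le j\le n-1\le k_1+2a-2$. At $(a,s)$ the integrand is $u^j$, so the integral is $\ell(\mathbf E(u^j))(a)$. By \eqref{eq:spec} and \eqref{eq:eis}, this is $\nu_a(\pr\iota_*\Eis_{n,j})$. The class $\pr\iota_*\Eis_{n,j}$ is the restriction of the classical class of level $K_0(\pp_1^2)$ in \eqref{eq:period}, since $\pr$ and $\iota_*$ commute with restriction to $\Sh X_v$. Now apply Lemma \ref{lem:local}, and \eqref{eq:period} with $W=W^{(2)}$.
\end{proof}

\begin{rem}
A fixed integer $s$ is critical for all large $a$, and the integers are Zariski dense in $\Sh W$. So the formula determines the function uniquely, even among functions meromorphic in $\kappa$. In particular our function is the one in \cite{KL}. Proposition \ref{prop:mu} shows in addition that $\mu$ has order at most $2h$.
\end{rem}

\section{Twisted triple products}\label{s:triple}

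Let $g$ be a Coleman family of normalised elliptic cusp forms of weight $k_3+2\kappa'$, through a classical form of even weight $k_3\ge2$. We assume that its tame level divides $N$; this is arranged by enlarging $\mathfrak N$ and composing $\nu$ with the trace. Write $\kappa'=ez_1$, and let $\Sh U'$ be the disc $|z_1|\le1$. Hecke eigenvalues are power-bounded. So after increasing $r$ we may assume that $g\in R[[pz_1]][[q]]$, that $g$ is classical at all integers $z_1\ge0$, and that $e>k_3$. Let $g^{[p]}$ be its $p$-depletion, and put
\[
z_2=z-z_1,\qquad\tau=\tfrac12(k_1-k_2-k_3)+ez_2 .
\]

\begin{prop}
There is an analytic function on $\Sh U\times\Sh U'$ whose value at each pair of integers $a,b\ge0$ with $\tau(a,b)\ge0$ is $\nu_a\big(\pr\iota_*\delta^{\tau(a,b)}g_b^{[p]}\big)$.
\end{prop}

\begin{proof}
Following \eqref{eq:delta}, set
\[
G_i=\binom\tau i(t-\tau-1)\cdots(t-\tau-i)\,\theta^{\tau-i}g^{[p]}\in\tfrac1{i!}R[[pz_1,pz_2]][[q]] .
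\]
For large $m$, the sums \eqref{eq:change} converge, and $|f_i|\le(Cp^{-m})^i$. At integers $z_1,z_2\ge1$, the $f_i$ are the coefficients of $\delta^\tau g^{[p]}$ as a polynomial in $P_m$, so they are holomorphic forms of level $p^m$. Lemma \ref{lem:newton} shows that $f_i\in\mathscr B_m^{t-2i}\langle z_1\rangle$. Applying Proposition \ref{prop:push} to each coefficient in $z_1$ gives
\[
|\ell(f_iP_m^i)|\le Cp^{mh}(Cp^{-m})^i .
\]
Fix $m$ with $p^m>C$. Then $\sum_i\ell(f_iP_m^i)$ converges in $\Sh O(\Sh U\times\Sh U')$.

At $(a,b)$, the $f_i$ with $i>\tau(a,b)$ vanish. So do the corresponding terms, because $f\mapsto\ell(fP_m^i)$ is $A$-linear and $A$-valued. Since $\tau(a,b)\le k_1+2a-2$, the remaining sum is evaluated by \eqref{eq:spec}.
\end{proof}

By Lemma \ref{lem:local}, these values are classical trilinear periods of $\Pi[a]$ and $g_b$. Their relation to central $L$-values through Ichino's formula is a computation with classical forms, for which we refer to \cite[\S8.2]{KL}.

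\begin{thebibliography}{LPSZ}

\bibitem[AKW]{AKW} B.~Advocaat, I.~Kiming and G.~Wiese, \emph{A conjecture of Coleman on the Eisenstein family}, arXiv:2207.03822.

\bibitem[AV]{AV} Y.~Amice and J.~V\'elu, \emph{Distributions $p$-adiques associ\'ees aux s\'eries de Hecke}, Ast\'erisque \textbf{24--25} (1975), 119--131.

\bibitem[AI]{AI} F.~Andreatta and A.~Iovita, \emph{Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms}, Duke Math. J. \textbf{170} (2021), 1989--2083.

\bibitem[AIP]{AIP} F.~Andreatta, A.~Iovita and V.~Pilloni, \emph{Le halo spectral}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 603--655.

\bibitem[BP]{BP} G.~Boxer and V.~Pilloni, \emph{Higher Coleman theory}, arXiv:2110.10251.

\bibitem[Col]{Col} R.~Coleman, \emph{$p$-adic Banach spaces and families of modular forms}, Invent. Math. \textbf{127} (1997), 417--479.

\bibitem[GK]{GK} E.~Goren and P.~Kassaei, \emph{Canonical subgroups over Hilbert modular varieties}, J. Reine Angew. Math. \textbf{670} (2012), 1--63.

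\bibitem[GPR]{GPR} A.~Graham, V.~Pilloni and J.~Rodrigues Jacinto, \emph{$p$-adic interpolation of Gauss--Manin connections on nearly overconvergent modular forms and $p$-adic $L$-functions}, Compositio Math. \textbf{161} (2025), 2380--2441.

\bibitem[GR]{GR} A.~Graham and R.~Rockwood, \emph{Nearly higher Coleman theory and $p$-adic $L$-functions for $\mathrm{GSp}(4)\times\GL(2)$ and $\mathrm{GSp}(4)\times\GL(2)\times\GL(2)$}, arXiv:2411.04559.

\bibitem[GLZ]{GLZ} G.~Grossi, D.~Loeffler and S.~L.~Zerbes, \emph{$p$-adic Asai $L$-functions for quadratic Hilbert eigenforms}, arXiv:2307.07004.

\bibitem[HX]{HX} R.~Harron and L.~Xiao, \emph{Gauss--Manin connections for $p$-adic families of nearly overconvergent modular forms}, Ann. Inst. Fourier \textbf{64} (2014), 2449--2464.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[JL]{JL} H.~Jacquet and R.~P.~Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

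\bibitem[Ka73]{Ka73} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem[Ka76]{Ka76} N.~Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. \textbf{104} (1976), 459--571.

\bibitem[KL]{KL} A.~Kazi and D.~Loeffler, \emph{$p$-adic Asai and twisted triple product $L$-functions for finite slope families}, arXiv:2504.12066.

\bibitem[LPSZ]{LPSZ} D.~Loeffler, V.~Pilloni, C.~Skinner and S.~L.~Zerbes, \emph{Higher Hida theory and $p$-adic $L$-functions for $\mathrm{GSp}_4$}, Duke Math. J. \textbf{170} (2021), 4033--4121.

\bibitem[Pa02]{Pan02} A.~Panchishkin, \emph{A new method of constructing $p$-adic $L$-functions associated with modular forms}, Mosc. Math. J. \textbf{2} (2002), 313--328.

\bibitem[Pa03]{Pan03} A.~Panchishkin, \emph{Two variable $p$-adic $L$-functions attached to eigenfamilies of positive slope}, Invent. Math. \textbf{154} (2003), 551--615.

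\bibitem[Urb]{Urb} E.~Urban, \emph{Nearly overconvergent modular forms}, in Iwasawa Theory 2012, Springer, 2014, 401--441.

\end{thebibliography}

\end{document}
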